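# A short proof of the Huleihel–Merhav error exponent for the interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel and Merhav proved a lower bound on the random coding error exponent of the two-user interference channel under optimal decoding. We prove it with a three-term union bound and two substitutions into their formula. No type class enumerators or concentration inequalities are needed. We then show that the bound is exact, and we find the exact exponent for any number of independent codebooks. This includes the Han–Kobayashi ensemble under optimal decoding.

## 1. Introduction

**Known results.** Receiver 1 of an interference channel wants only the message of sender 1. Its optimal decoder maximizes the sum $\sum_j W^n(\mathbf y|\mathbf x_{1,i},\mathbf x_{2,j})$ over $i$. Etkin, Merhav and Ordentlich [EMO] bounded the random coding exponent of this decoder. Huleihel and Merhav [HM, Theorem 1] gave a better bound, restated as Theorem 1 below. Independently, Scarlett, Martinez and Guillén i Fàbregas [SMG1] treated general decoding metrics and obtained the same bound without one term, $\hat E_2$. Both papers leave open whether that term ever helps.

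The simplest earlier argument we know is that of [SMG1]. Like [HM], it expands the likelihood sums in type class enumerators and uses super-exponential concentration to control the dependence between the sums. For the term $\hat E_2$, [HM] also needs a refined union bound over exponentially long lists of types.

**What is new.**

1. Section 3 is a complete proof of Theorem 1, including $\hat E_2$, for all finite channels and all rates. It never examines the likelihood sums, and it uses only the standard estimates for types. It also shows that $\hat E_2$ is identically zero.
2. Section 4 gives the exact exponent for any number of independent codebooks. In particular, the bound of Theorem 1 is exact and equals a single minimization. (An early report version of [HM] announced exact formulas. The version considered here claims only lower bounds.)
3. Section 5 treats the Han–Kobayashi ensemble. The bound [HM, Theorem 2] for this ensemble is false as printed, and we give a counterexample. We determine the exact exponent under optimal decoding, a case left open in [HM], and show that it is at least the corrected formula. We do not prove the corrected formula for the suboptimal decoder used there.

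Sections 4 and 5 are not needed for Theorem 1.

**Borrowed ideas.** Our decoding score adapts the one that Averbuch and Merhav [AM] introduced for the asymmetric broadcast channel. They also used universal decoders to simplify exponent formulas. Decoding by empirical multi-information is due to Liu and Hughes [LH], and rate penalties in such scores appear in [C, FK]. That jointly decoding a suitable subset of interferers achieves the optimal *rates* for random codes is due to Bandemer, El Gamal and Kim [BEK].

## 2. The theorem

Alphabets are finite, logarithms are natural, and rates are in nats. Let $W(y|x_1,x_2)$ be the memoryless channel to receiver 1. It may have zero entries. Sender $a$ has $M_a=\lceil e^{nR_a}\rceil$ codewords, uniform on the type class of $P_a$. All codewords are independent, and the messages are independent and uniform.

Let $\bar P_e$ be the error probability of the optimal decoder for message 1, averaged over the codebooks, and put
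$$E^*=\liminf_{n\to\infty}-\tfrac1n\log\bar P_e .$$
Counting ties as errors at most doubles $\bar P_e$, since random tie-breaking is optimal and loses each tie with probability at least $1/2$.

Let $\mathcal Q$ be the set of distributions of $(X_1,X_2,Y)$ with input marginals $P_1$ and $P_2$. For $Q\in\mathcal Q$, write
$$D(Q)=D(Q\|P_1\times P_2\times W),\qquad f(Q)=\mathbb E_Q\log W(Y|X_1,X_2),$$
$$I_1(Q)=I_Q(X_1;X_2Y),\qquad I_2(Q)=I_Q(X_2;X_1Y).$$

The following definitions are those of [HM, (8)]. First,
$$t(Q)=\max\{f(V)+R_2-I_2(V):\ V\in\mathcal Q,\ V_{X_1Y}=Q_{X_1Y},\ I_2(V)\le R_2\}.\tag{1}$$
This maximum, possibly $-\infty$, is attained: the objective is upper semicontinuous, and the feasible set is compact and contains $Q_{X_1Y}\times P_2$.

Next,
$$\hat E_1(Q)=\min\big\{I_1(\tilde Q)+[I_2(\hat Q)-R_2]_+\big\},\tag{2}$$
where the pair $\tilde Q,\hat Q\in\mathcal Q$ must satisfy
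$$\tilde Q_{X_2Y}=Q_{X_2Y},\qquad \hat Q_{X_1Y}=\tilde Q_{X_1Y},\tag{3}$$
$$\max\{f(Q),t(Q)\}\le\max\big\{f(\tilde Q),\ f(\hat Q)+[R_2-I_2(\hat Q)]_+\big\}.\tag{4}$$
Finally, $\hat E_2(Q)$ is the minimum of $[I_{\hat Q}(X_2;Y)-R_2]_+$ under the same constraints, with $I_{\hat Q}(X_2;Y)$ in place of $I_2(\hat Q)$ in (4).

**Theorem 1 (Huleihel–Merhav).** *For all $R_1,R_2\ge0$,*
$$E^*\ \ge\ E_{\rm HM}:=\inf_{Q\in\mathcal Q}\Big\{D(Q)+\max\big\{[\hat E_1(Q)-R_1]_+,\ \hat E_2(Q)\big\}\Big\}.$$

*The divergence term.* In [HM, (8j)] the divergence is printed as $D(Q_{Y|X_1X_2}\|W|P_1\times P_2)$. The authors state that their formula without $\hat E_2$ is that of [SMG1], which uses $D(Q)$ with $Q$ ranging over $\mathcal Q$. We follow that reading. If $Q$ is instead restricted to have independent inputs, the statement is false, as the Appendix shows.

## 3. Proof of Theorem 1

Write $\lesssim$ and $\doteq$ for inequality and equality up to a factor $e^{o(n)}$, uniformly over types. There are polynomially many joint types. We use two standard consequences of the size of a type class [CK, Chapter 2].

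**(T1)** The sent words and the output have a given joint type $Q\in\mathcal Q$ with probability $\doteq e^{-nD(Q)}$.

**(T2)** Fix a sequence $\mathbf s$, and draw words $\mathbf x_a$, $a\in A$, independently and uniformly from the type classes of the $P_a$. Put
$$\iota=\sum_{a\in A}H(P_a)-\hat H(\mathbf x_A|\mathbf s),$$
where $\hat H$ is empirical conditional entropy. Each possible joint type of $(\mathbf x_A,\mathbf s)$ has probability $\doteq e^{-n\iota}$. Hence $\Pr\{\iota\ge\gamma\}\lesssim e^{-n\gamma}$.

As usual, $P_a$ is rounded to an $n$-type when necessary. This is harmless, because every function we evaluate at a type is continuous on the compact set of distributions that vanish wherever $W$ does.

Define
$$J(Q)=H(P_1)+H(P_2)-H_Q(X_1X_2|Y)=I_Q(X_1;Y)+I_2(Q)=I_Q(X_2;Y)+I_1(Q),$$
$$u(Q)=\max\{I_Q(X_1;Y),\ J(Q)-R_2\}=I_Q(X_1;Y)+[I_2(Q)-R_2]_+,$$
and
$$F=\min_{Q\in\mathcal Q}\Big\{D(Q)+\big[\min\{I_1(Q),u(Q)\}-R_1\big]_+\Big\}.\tag{5}$$
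We show that $E^*\ge F\ge E_{\rm HM}$.

### Step 1: $E^*\ge F$

The optimal decoder is at least as good as any other, so we may choose the decoder. Ours finds the pair $(i,j)$ that maximizes $u$ at the joint type of $(\mathbf x_{1,i},\mathbf x_{2,j},\mathbf y)$ and outputs $i$. We count a tie between different values of $i$ as an error.

By symmetry, suppose that $(1,1)$ is sent. Condition on the sent words and the output, and let $Q$ be their joint type. The other codewords remain independent and uniform.

An error requires a pair $(i,j)$ with $i\ne1$ whose joint type $V$ with $\mathbf y$ satisfies $u(V)\ge u(Q)$. So one of three events occurs. We bound each by (T2) and the union bound.

* **$I_V(X_1;Y)\ge u(Q)$ for some $i\neq1$.** This does not involve $j$, so its probability is $\lesssim M_1e^{-nu(Q)}$.
* **$J(V)\ge u(Q)+R_2$ for some $i\ne1$ and $j\ne1$.** The probability is $\lesssim M_1M_2e^{-n(u(Q)+R_2)}\doteq M_1e^{-nu(Q)}$.
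* **$J(V)\ge u(Q)+R_2$ for some $i\ne1$ and $j=1$.** Then $J(V)\ge J(Q)$ and $V_{X_2Y}=Q_{X_2Y}$, so $I_1(V)\ge I_1(Q)$. Taking $\mathbf s=(\mathbf x_{2,1},\mathbf y)$, the probability is $\lesssim M_1e^{-nI_1(Q)}$.

The conditional error probability is also at most 1. It is therefore
$$\lesssim\exp\big\{-n[\min\{I_1(Q),u(Q)\}-R_1]_+\big\}.$$
Averaging over $Q$ with (T1) gives $E^*\ge F$.

### Step 2: $F\ge E_{\rm HM}$

It suffices to prove, for every $Q\in\mathcal Q$, that
$$\hat E_1(Q)\le I_1(Q),\qquad \hat E_2(Q)=0,\qquad \hat E_1(Q)\le u(Q).\tag{6}$$
Since $\hat E_1$ and $\hat E_2$ are minima, we need only exhibit feasible pairs. Let $Q^\circ$ attain (1), so that
$$Q^\circ_{X_1Y}=Q_{X_1Y},\qquad I_2(Q^\circ)\le R_2,\qquad t(Q)=f(Q^\circ)+[R_2-I_2(Q^\circ)]_+ .$$

*First substitution.* The pair $(\tilde Q,\hat Q)=(Q,Q^\circ)$ satisfies (3), and it satisfies (4) with equality. Its value in (2) is $I_1(Q)$. Since $I_{Q^\circ}(X_2;Y)\le I_2(Q^\circ)\le R_2$, the same pair is feasible for $\hat E_2$, with value 0.

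*Second substitution.* Let $\tilde Q=Q_{X_1Y}\,Q_{X_2|Y}$. It has the same $(X_1,Y)$ and $(X_2,Y)$ marginals as $Q$, and $I_1(\tilde Q)=I_Q(X_1;Y)$. Take $\hat Q=Q$ if $f(Q)\ge t(Q)$, and $\hat Q=Q^\circ$ otherwise. In both cases (3) and (4) hold, and the value in (2) is at most
$$I_Q(X_1;Y)+[I_2(Q)-R_2]_+=u(Q).$$

This proves (6) and Theorem 1. ∎

## 4. The exact exponent

Now take $K$ independent codebooks, with types $P_a$ and sizes $M_a=\lceil e^{n\rho_a}\rceil$, and a channel $W(y|z_1,\dots,z_K)$. The receiver wants the messages indexed by a nonempty set $\Omega\subseteq[K]=\{1,\dots,K\}$. Define $\mathcal Q$, $D$ and $f$ as before, with $K$ inputs. For $A\subseteq[K]$, put $\rho_A=\sum_{a\in A}\rho_a$ and
$$g_Q(A)=\sum_{a\in A}H(P_a)-H_Q(Z_A|Y)-\rho_A .$$
Thus $g_Q(\emptyset)=0$, and for $B\subseteq A$ the chain rule gives
$$g_Q(A)-g_Q(B)=\sum_{a\in A\setminus B}H(P_a)-H_Q(Z_{A\setminus B}|Z_BY)-\rho_{A\setminus B}.\tag{7}$$
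With $A$ and $B$ ranging over subsets of $[K]$, let
$$\Delta(Q)=\max_{A}g_Q(A)-\max_{B\not\supseteq\Omega}g_Q(B),\qquad F_\Omega=\min_{Q\in\mathcal Q}\{D(Q)+\Delta(Q)\}.$$

**Theorem 2.** *The random coding exponent of the optimal decoder is at least $F_\Omega$. It equals $F_\Omega$ if $\rho_a>0$ for all $a\in\Omega$.*

For $K=2$ and $\Omega=\{1,2\}$, this is the exponent of [LH] without time sharing, whose tightness was proved in [SMG2].

**Proof of achievability.** For each $A\supseteq\Omega$ and each tuple of messages $m_A$, evaluate $g(A)$ at the joint type of the corresponding words and $\mathbf y$. Output the $\Omega$-part of a tuple with the largest score.

Condition on the sent words and the output, of joint type $Q$. The sent messages achieve the score $G=\max_{A\supseteq\Omega}g_Q(A)$. An error requires a tuple $m_A$ that agrees with the sent messages exactly on some set $B\not\supseteq\Omega$, and whose type $V$ has $g_V(A)\ge G$. Here $g_V(B)=g_Q(B)$.

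For fixed $A,B,V$, by (T2) and (7), the expected number of such tuples is
$$\lesssim e^{-n(g_V(A)-g_V(B))}\le e^{-n(G-g_Q(B))}.$$
Sum over the polynomially many choices and truncate at 1. The resulting exponent is $[G-\max_{B\not\supseteq\Omega}g_Q(B)]_+=\Delta(Q)$. Now apply (T1).

**Proof of the converse.** We use the second moment method. Fix a joint type $Q$ with $D(Q)<\infty$, and let $B\not\supseteq\Omega$ maximize $g_Q$. By (7), adding an index with $\rho_a=0$ to $B$ cannot decrease $g_Q(B)$. Such indices lie outside $\Omega$, so we may assume that $B$ contains all of them. Then $M_a\ge2$ for $a\notin B$.

Call two full message tuples *neighbours* if they agree exactly on $B$ and both have joint type $Q$ with $\mathbf y$. Condition on the sent tuple having joint type $Q$ with $\mathbf y$, and let $N$ be its number of neighbours.

For fixed codebooks and $\mathbf y$, all tuples of type $Q$ are equally likely to have been sent. Neighbours differ somewhere in $\Omega$, so the decoder's output is wrong for at least one member of each neighbouring pair. Hence $\mathbb E[N\,1_{\rm error}]\ge\frac12\mathbb EN$. By Cauchy–Schwarz,
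$$\Pr\{\text{error}\mid Q\}\ge\frac{(\mathbb EN)^2}{4\,\mathbb E[N^2]}.\tag{8}$$

For $B\subseteq A\subseteq[K]$, let $p_A$ be the probability that fresh words indexed by $A\setminus B$, together with the sent words in $B$ and $\mathbf y$, have type $Q_{Z_AY}$. By permutation symmetry, $p_A$ depends only on $Q$. By (T2) and (7),
$$\mu_A:=p_A\prod_{a\in A\setminus B}(M_a-1)\doteq e^{-n(g_Q(A)-g_Q(B))}\ge e^{-n\Delta(Q)}.$$

We have $\mathbb EN=\mu_{[K]}$. For the second moment, take two tuples that agree with the sent tuple exactly on $B$ and with each other exactly on $A$. Both are neighbours of the sent tuple with probability $p_A(p_{[K]}/p_A)^2$. The number of such ordered pairs is at most $\prod_{a\in A\setminus B}(M_a-1)\prod_{a\notin A}(M_a-1)^2$. Therefore
$$\mathbb E[N^2]\le\sum_{A\supseteq B}\frac{\mu_{[K]}^2}{\mu_A}\lesssim(\mathbb EN)^2e^{n\Delta(Q)}.$$
By (8) and (T1), $\bar P_e\gtrsim e^{-n(D(Q)+\Delta(Q))}$.

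Finally, let the type $Q$ tend to a minimizer of $D+\Delta$. Such types exist: take input words with approximately the required joint type, change $o(n)$ letters to correct their individual types, and choose outputs allowed by $W$ in approximately the required proportions. ∎

**Corollary 3.** *In the setting of Theorem 1, $E_{\rm HM}=F$. If $R_1>0$, then also $E^*=F$.*

**Proof.** For $K=2$ and $\Omega=\{1\}$,
$$\Delta=\big[u-[I(X_2;Y)-R_2]_+-R_1\big]_+ .$$
If $I(X_2;Y)\ge R_2$, then $I_2\ge R_2$, so $u=I_1+I(X_2;Y)-R_2\ge I_1$. Otherwise both terms in the maximum defining $u$ are at most $I_1$. In either case $\Delta=[\min\{I_1,u\}-R_1]_+$. Theorem 2 thus gives $E^*=F$ when $R_1>0$.

It remains to show $E_{\rm HM}\ge F$. We use the exchange of distributions familiar from the single-user case [CK2]. Let $D(Q)<\infty$, and let $(\tilde Q,\hat Q)$ be feasible in (2), with value $c$. Since $I_1(\tilde Q)\ge I_{\tilde Q}(X_1;Y)=I_{\hat Q}(X_1;Y)$,
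$$c\ge\max\{I_1(\tilde Q),\ u(\hat Q)\}.\tag{9}$$
The identity $D=J-f-H(Y)$ gives
$$D-I_1=-H(Y|X_2)-f,\qquad D-u=R_2-H(Y)-\big(f+[R_2-I_2]_+\big).$$

If $f(\tilde Q)\ge f(Q)$, set $(V,w)=(\tilde Q,I_1)$. Otherwise set $(V,w)=(\hat Q,u)$, and note that (4) and (1) then give
$$f(\hat Q)+[R_2-I_2(\hat Q)]_+\ge\max\{f(Q),t(Q)\}\ge f(Q)+[R_2-I_2(Q)]_+ .$$
In both cases $w(V)\le c$ by (9), and $D(V)-w(V)\le D(Q)-w(Q)$ by (3) and the identities above.

If $w(Q)\le w(V)$, evaluate (5) at $Q$. If not, then $D(V)\le D(Q)$, and we evaluate (5) at $V$. Either way $F\le D(Q)+[c-R_1]_+$. ∎

## 5. The Han–Kobayashi ensemble

This ensemble has four independent codebooks, with rates $(\rho_1,\dots,\rho_4)=(R_{11},R_{12},R_{21},R_{22})$. The input $X_1$ is a function of $(Z_1,Z_2)$, and $X_2$ is a function of $(Z_3,Z_4)$. Absorb these functions into $W$. By Theorem 2, the exponent of the optimal decoder is at least $F_{\{1,2\}}$, with equality when $\rho_1,\rho_2>0$.

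**The printed bound.** The formula of [HM, Theorem 2 and Appendix A] can be written as
$$\inf_{Q\in\mathcal Q}\Big\{D(Q)+\min_S\max_{T\subseteq S}\,[e_{S,T}(Q)-\rho_T]_+\Big\}.\tag{10}$$
Here $S$ ranges over the six subsets of $\{1,2,3\}$ that meet $\{1,2\}$, and $T=\emptyset$ gives the terms called $\hat E_8$ there. Put $C=\{1,2,3\}\setminus S$ and $U=C\cup T$. Then
$$e_{S,T}(Q)=\min\big\{I_{\tilde Q}(Z_T;Z_CZ_4Y\mid Z_{S\setminus T})+[I_{\hat Q}(Z_4;Z_UY)-\rho_4]_+\big\}.\tag{11}$$
The pair $\tilde Q,\hat Q\in\mathcal Q$ must satisfy
$$\tilde Q_{Z_CZ_4Y}=Q_{Z_CZ_4Y},\qquad \hat Q_{Z_1Z_2Z_3Y}=\tilde Q_{Z_1Z_2Z_3Y},$$
$$\max\{f(Q),t(Q)\}\le\max\big\{f(\tilde Q),\ f(\hat Q)+[\rho_4-I_{\hat Q}(Z_4;Z_UY)]_+\big\}.$$
The function $t$ is (1) with $(Z_1Z_2Z_3,\,Z_4,\,\rho_4)$ in place of $(X_1,X_2,R_2)$.

**A counterexample.** Let $Z_1,Z_2$ be uniform bits, let $Z_3,Z_4$ be constant, and let $Y=X_1=Z_1\oplus Z_2$. Take $\rho_1=\rho_2=\frac34\log2$ and $\rho_3=\rho_4=0$.

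A distribution $Q\in\mathcal Q$ with finite $f$ is determined by $q=Q(Y=1)$, and $D(Q)=\log2-h(q)$, where $h$ is binary entropy. For such $Q$ the constraints force $\hat Q=\tilde Q=Q$. Given $S$, choose $T=\{a\}$ with $a\in S\cap\{1,2\}$. The first term of (11) is then $h(q)$ if $S\supseteq\{1,2\}$, and $\log2$ otherwise.

Hence (10) is at least $\frac14\log2>0$. But $R_1=\frac32\log2$ and the output is binary, so the error probability of every decoder tends to 1. Restricting $Q$ to independent inputs only increases (10).

**The correction.** The first term of (11) is meant to be the exponent for drawing the words indexed by $T$. By (T2), that exponent is
$$\sum_{a\in T}H(P_a)-H_{\tilde Q}(Z_T|Z_CZ_4Y).\tag{12}$$

**Corollary 4.** *Replace the first term of (11) by (12). Then, for all rates, (10) is at most $F_{\{1,2\}}$, so it is a lower bound on the exponent of the optimal decoder.*

**Proof.** We repeat Step 2. Fix $Q$, let $Q^\circ$ attain $t(Q)$, and let $B\not\supseteq\{1,2\}$ maximize $g=g_Q$. Choose $S=\{1,2,3\}\setminus B$. Since $\Delta\ge0$, it suffices to show that $e_{S,T}(Q)-\rho_T\le\Delta(Q)$ for every $T\subseteq S$. Note that
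$$I_{Q^\circ}(Z_4;Z_UY)\le I_{Q^\circ}(Z_4;Z_1Z_2Z_3Y)\le\rho_4 .$$

If $4\in B$, use the feasible pair $(Q,Q^\circ)$. By (7),
$$e_{S,T}(Q)-\rho_T\le g(B\cup T)-g(B)\le\Delta(Q).$$

If $4\notin B$, then $B=C$. Use $\tilde Q=Q_{Z_1Z_2Z_3Y}\,Q_{Z_4|Z_CY}$, with $\hat Q=Q$ if $f(Q)\ge t(Q)$ and $\hat Q=Q^\circ$ otherwise. This pair is feasible, and $H_{\tilde Q}(Z_T|Z_CZ_4Y)=H_Q(Z_T|Z_CY)$. By (7),
$$e_{S,T}(Q)-\rho_T\le g(U)-g(B)+[g(U\cup\{4\})-g(U)]_+\le\Delta(Q).\qquad∎$$

The suboptimal decoder of [HM] is the optimal decoder for $\Omega=\{1,2,3\}$. For that decoder, Theorem 2 gives the lower bound $F_{\{1,2,3\}}$.

## Appendix: dependent inputs must be allowed in Theorem 1

Take binary inputs with $Y=X_1X_2$, $P_1(1)=0.01$, $P_2(1)=0.5$, $R_1=0.01$ and $R_2=0$. Suppose the infimum in Theorem 1 is restricted to $Q_{X_1X_2}=P_1\times P_2$. Then only $Q^*=P_1\times P_2\times W$ has finite divergence.

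Any $V\in\mathcal Q$ with finite $f$ and $V_Y=Q^*_Y$ equals $Q^*$, because $V(X_1=X_2=1)=V(Y=1)$. So (3) and (4) force $\tilde Q=Q^*$ or $\hat Q=Q^*$. Since $u=J\ge I_1$ when $R_2=0$, (9) gives
$$\hat E_1(Q^*)\ge I_1(Q^*)=\tfrac12h(0.01)>0.028 .$$
The restricted formula therefore exceeds $0.018$.

Now let $n$ be a multiple of 100. A word of sender 1 has all its ones at zeros of sender 2's single word with probability at least $0.49^{n/100}$. So with probability at least $0.49^{n/50}$, the sent message and another message both produce the all-zero output. When two or more messages produce the same output, at least half of them are decoded wrongly. Thus $\bar P_e\ge\frac12\,0.49^{n/50}$, which gives $E^*<0.015$.
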